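\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ccH}{{\mathcal H}}
\newcommand{\ccX}{{\mathcal X}}
\newcommand{\ccY}{{\mathcal Y}}
\newcommand{\ep}{\epsilon}

\title{A product of six thetanulls and a Picard modular fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen and Koike showed, with the help of a computer, that a moduli space
of abelian fourfolds of Weil type for $\QQ(\sqrt{-3})$ has as projective model
a singular hypersurface of degree ten in $\PP^5$, on which the Weyl group
$W(E_6)$ acts. We give a short proof which can be checked by hand. It rests on
one identity, which expresses a product of six thetanulls as a sextic
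polynomial in the coordinates.
\end{abstract}

\maketitle

\section*{Introduction}
Consider the principally polarized abelian fourfolds which have an automorphism
of order three with eigenvalues $\omega,\omega,\bar\omega,\bar\omega$ on the
tangent space, where $\omega=e^{2\pi i/3}$. They are parametrized by a four
dimensional subdomain of the Siegel space, and the second order thetanulls send
this domain to a $\PP^5$. The main result of van Geemen and Koike \cite{vGK} is
that the closure $\ccX$ of the image is defined by an explicit polynomial $F$ of
degree ten, and that the modular group acts on $\ccX$ through the reflection
representation of $W(E_6)$. The precise statement is Theorem \ref{main}.

Their proof follows the method of \cite{pmv}. It starts from Riemann's relations
among products of four thetanulls. Multiplying such a relation by its seven
conjugates removes all square roots and gives an equation of degree $32$ in six
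variables. The polynomial $F$ is then found by computer as the greatest common
divisor of two of these equations. The action of the Weyl group is also
identified by computer. We are not aware of another proof. The more recent
papers \cite{NS}, \cite{Nakano} on modular fourfolds for the same field use a
different model, given by five theta constants of level $\sqrt{-3}$.

We use the same classical relations, but we keep one square root. There are six
thetanulls whose squares are diagonal quadratic forms $Q_0,\ldots,Q_5$ on
$\PP^5$. Riemann's relations give a \emph{linear} equation for the product of
these thetanulls, and its solution is a sextic polynomial $G$. The equation of
$\ccX$ then appears in the factorization
$$
Q_0Q_1Q_2Q_3Q_4Q_5\,-\,G^2\;=\;64\,D\,F~,
$$
where $D$ is another diagonal quadratic form. The irreducibility and the
$W(E_6)$-invariance of $F$ follow with no further computation. The argument
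works at one point at a time, so it also shows that $\ccX$ is the whole
intersection of $\PP^5$ with the theta model of the Siegel modular variety.

The setting and the polynomial $F$ are taken from \cite{vGK}, as are two of the
symplectic matrices in Section \ref{secaut}. The reduction to a unitary group
over $\FF_4$ in that section goes back to \cite[\S 6]{pmv}. No result of these
two papers is assumed. The classical facts on theta functions which we need are
listed in Section \ref{theta}. We do not revisit the subsequent study in
\cite{vGK} of the special subvarieties and the boundary of $\ccX$.

\section{Theta functions and the variety $\ccX$}

\subsection{The fixed point locus}\label{fix}
Let $\ccH_4$ be the Siegel upper half space, with the usual action of
$Sp(8,\ZZ)$. Vectors are rows, and $n\cdot t:=n\,{}^tt$. Put
$$
A\,:=\,\begin{pmatrix}-I&-I\\ I&0\end{pmatrix}\in GL(4,\ZZ),\qquad
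M\,:=\,\begin{pmatrix}A&0\\0&{}^t\!A^{-1}\end{pmatrix}\in Sp(8,\ZZ)~.
$$
Then $A^2+A+I=0$. The fixed points of $M$ are the matrices
$\left(\begin{smallmatrix}b+{}^tb&-b\\-{}^tb&b+{}^tb\end{smallmatrix}\right)$ in
$\ccH_4$, with $b\in M_2(\CC)$. They form a convex domain $\ccH_4^M$ of
dimension four. This domain is preserved by the normalizer $N_M$ of
$\langle M\rangle$ in $Sp(8,\ZZ)$.

\subsection{The thetanulls}\label{theta}
Let $V:=\FF_2^4$, whose elements we represent by vectors with entries $0,1$.
For $\ep,t,\sigma\in V$ define
$$
\theta[{}^\ep_t](\tau):=\sum_{n\in\ZZ^4+\ep/2}e^{\pi i(n\tau\,{}^tn+n\cdot t)},
\qquad X_\sigma(\tau):=\theta[{}^\sigma_0](2\tau)~.
$$
We use $X_\sigma$ also for the coordinates on $\PP^{15}$, and we consider the map
$$
\Theta:\,\ccH_4\,\longrightarrow\,\PP^{15},\qquad
\tau\,\longmapsto\,(\ldots:X_\sigma(\tau):\ldots)~.
$$
The following facts are classical, see \cite[Chapters IV, V]{Igusa} and, for
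(c), also \cite{Runge}.
\begin{enumerate}
\item[(a)] If $\ep\cdot t=0$ in $\FF_2$, then $\theta[{}^\ep_t](\tau)^2$ is the
value at $(X_\sigma(\tau))_\sigma$ of the quadratic form
$$
Q[{}^\ep_t]\,:=\,\sum_{\sigma\in V}(-1)^{\sigma\cdot t}X_\sigma X_{\sigma+\ep}~.
$$
\item[(b)] The thetanulls in (a) have no common zero, and they embed the
quotient of $\ccH_4$ by Igusa's group $\Gamma(4,8)$ as a quasi-projective
variety. By (a), the map $\Theta$ is therefore holomorphic, with discrete fibres.
\item[(c)] The map $\Theta$ is equivariant for an action of $Sp(8,\ZZ)$ on
$\PP^{15}$ by projective transformations. For $g\in GL(4,\ZZ)$ and $B$ integral
and symmetric one has
$$
X_\sigma(g\tau\,{}^tg)=X_{\sigma g}(\tau),\qquad
X_\sigma(\tau+B)=i^{\sigma B\,{}^t\sigma}X_\sigma(\tau),
$$
$$
X_t(-\tau^{-1})=c(\tau)\sum_\sigma(-1)^{\sigma\cdot t}X_\sigma(\tau)~,
$$
with $c(\tau)\neq0$ independent of $t$. A matrix congruent to $I$ modulo $2$
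acts as $X_\sigma\mapsto(-1)^{\sigma\cdot t}X_{\sigma+\ep}$ for some
$\ep,t\in V$.
\end{enumerate}
We denote the Zariski closures of the images by
$$
\ccX\,:=\,\overline{\Theta(\ccH_4^M)}\;\subset\;
\ccY\,:=\,\overline{\Theta(\ccH_4)}~.
$$
Thus $\ccY$ is the image of the Satake compactification. These are also the
closures in the classical topology, since both images are constructible.
Indeed, $\Gamma(4,8)$ is a normal subgroup which acts freely, so $\ccH_4^M$ maps
onto a connected component of the fixed locus of $M$ in $\ccH_4/\Gamma(4,8)$.

\subsection{Five lines and six coordinates}\label{p5}
The rule $\omega\sigma:=\sigma A$ makes $V$ a two dimensional vector space over
$\FF_4$. Let $L_1,\ldots,L_5$ be its five $\FF_4$-lines, spanned by
$0001$, $0010$, $0011$, $0110$, $0111$. By (c), $\ccX$ lies in the subspace
$\PP^5\subset\PP^{15}$ defined by $X_\sigma=X_{\sigma A}$. It has coordinates
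$$
x_0:=X_0,\qquad x_k:=X_\sigma\quad(0\neq\sigma\in L_k,\quad k=1,\ldots,5)~.
$$
In \cite{vGK} these are called $X_0,X_1,X_2,X_3,X_6,X_7$.

As $V=L_j\oplus L_k$ for $j\neq k$, every non-zero $t\in V$ lies in exactly one
of the five $\FF_2$-planes $L_k^\perp$. For this $k$ we have
\begin{equation}\label{char}
\sum_{0\neq\sigma\in L_k}(-1)^{\sigma\cdot t}=3,\qquad
\sum_{0\neq\sigma\in L_j}(-1)^{\sigma\cdot t}=-1\quad(j\neq k)~.
\end{equation}

\subsection{The polynomial $F$ and the group $W(E_6)$}\label{FW}
Let $S_j$ be the $j$-th elementary symmetric function of $x_1^2,\ldots,x_5^2$,
let $p:=x_0x_1\cdots x_5$, and put
\begin{align*}
F\,:=\;&S_1S_2^2-3S_1^2S_3+12S_1S_4-48S_5+(-S_2^2+2S_1S_3+4S_4)x_0^2+S_3x_0^4\\
&-p\,(-6S_1^2+16S_2+4S_1x_0^2+2x_0^4)~.
\end{align*}

We give $\CC^6$, with basis $e_0,\ldots,e_5$, the quadratic form
$\frac13x_0^2+S_1$. The vectors $e_k-e_{k+1}$ $(1\le k\le4)$, $e_4+e_5$ and
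$\frac12(3,-1,\ldots,-1)$ are then the simple roots of a root system $E_6$.
The reflections in the first five generate the group $W(D_5)$ of permutations
and even sign changes of $x_1,\ldots,x_5$. The sixth reflection is
$$
r(x)\,=\,(x_0+3\mu,\,x_1-\mu,\ldots,x_5-\mu),\qquad
\mu:=\tfrac14(x_1+\cdots+x_5-x_0)~.
$$
The group $W(E_6)=\langle W(D_5),r\rangle$ has order $51840$. It does not
contain $-1$, so it acts faithfully on $\PP^5$.

\subsection{Theorem}\label{main}
(Van Geemen and Koike, \cite[2.3, 3.8]{vGK}.)
\begin{enumerate}
\item The polynomial $F$ is irreducible and $\ccX$ is its zero locus $Z(F)$,
a singular hypersurface of degree ten in $\PP^5$.
\item The group $N_M$ preserves $\PP^5$ and $\ccX$. Its image in $Aut(\PP^5)$ is
$W(E_6)$, acting as in Section \ref{FW}, and $F$ is an invariant of $W(E_6)$.
\item One has $\ccX=\ccY\cap\PP^5$.
\end{enumerate}

\section{The product of six thetanulls}

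\subsection{Six quadrics and a sextic}\label{sextic}
We define
$$
D:=x_0^2-S_1,\qquad Q_0:=x_0^2+3S_1,\qquad Q_k:=D+4x_k^2\quad(k=1,\ldots,5),
$$
$$
G\,:=\,Q_0D^2+8DS_2+64p~.
$$
By \eqref{char}, the restriction of $Q[{}^0_t]$ to $\PP^5$ is $Q_0$ for $t=0$
and it is $Q_k$ for $0\neq t\in L_k^\perp$. Collecting terms in $F$ gives
\begin{equation}\label{Fshort}
F\,=\,Q_0D(S_3-2p)+4Q_0S_4-DS_2^2-16pS_2-48S_5~.
\end{equation}
Since $D+4S_1=Q_0$ and $4p^2=(Q_0+3D)S_5$, we have
\begin{align*}
Q_1\cdots Q_5&=Q_0D^4+16D^3S_2+64D^2S_3+256DS_4+1024S_5~,\\
G^2&=Q_0(Q_0D^4+16D^3S_2+1024S_5)\\
&\qquad+64D(2Q_0Dp+DS_2^2+16pS_2+48S_5)~.
\end{align*}
Therefore
\begin{equation}\label{factor}
Q_0Q_1\cdots Q_5\,-\,G^2\;=\;64\,D\,F~.
\end{equation}

\subsection{Riemann's relations}
Write $y_t:=\theta[{}^0_t](\tau)$. For a two dimensional $\FF_2$-subspace
$U\subset V$ and a non-zero $\ep\in U$ we put
$$
H_\ep:=\prod_{t\in\ep^\perp}y_t+\prod_{t\notin\ep^\perp}y_t~,\qquad
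R_{U,\ep}:=\frac12\Big(\prod_{t\in U^\perp}Q[{}^\ep_t]\,+
\prod_{t\in\ep^\perp\setminus U^\perp}Q[{}^\ep_t]\Big)~.
$$
The next lemma holds on all of $\ccH_4$. It follows from Riemann's theta
formula. To keep track of the signs, we derive it directly from the substitution
which underlies that formula (cf.\ \cite[II.6]{Mumford}).

\subsection{Lemma}\label{riemann}
For every $\tau\in\ccH_4$, the value of $H_\ep-R_{U,\ep}$ is the same for the
three non-zero $\ep\in U$.

\ts
The substitution $\tau\mapsto g\tau\,{}^tg$ permutes the $X_\sigma$ by $g$ and
the $y_t$ by ${}^tg^{-1}$. So we may assume that $U=\{(*,*,0,0)\}$ and
$U^\perp=\{(0,0,*,*)\}$. For $\ep\in U$ and $\rho\in V$ let
$$
a(\ep,\rho)\,:=\,\sum\,\exp\Big(\pi i\sum_{t\in U^\perp}
(n_t\tau\,{}^tn_t+n_t\cdot t)\Big)~,
$$
where we sum over the quadruples $(n_t)_{t\in U^\perp}$ of vectors in
$\ZZ^4+\ep/2$ such that $\nu:=\sum n_t$ is congruent to $\rho$ modulo $2$.
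Multiplying four theta series, we get
$$
\Phi(\ep,\kappa):=\prod_{t\in U^\perp}\theta[{}^{\;\;\ep}_{\kappa+t}]
\,=\,\sum_{\rho\in V}(-1)^{\rho\cdot\kappa}a(\ep,\rho)\qquad(\kappa\in U)~.
$$

Shifting the index $t$ by $t'\in U^\perp$ multiplies each term of $a(\ep,\rho)$
by $(-1)^{\rho\cdot t'}$. Hence $a(\ep,\rho)=0$ unless $\rho\in U$. For
$\rho\in U$, the terms are unchanged by the involution which replaces every
$n_t$ by $n_t-\nu/2$; here we use that
$\sum_t(\nu/2)\cdot t=\nu_3+\nu_4$ is even. They are also unchanged if we
replace $n_0$ by $-n_0$. Thus
$$
a(\ep,\rho)\,=\,a(\ep+\rho,\rho)\,=\,a(\ep,\ep+\rho)~,
$$
so $a(\ep,\rho)$ depends only on the subspace spanned by $\ep$ and $\rho$.
We call it $a_0$, $a_\sigma$ or $a_U$ if this subspace is $0$, $\{0,\sigma\}$ or
$U$.

Let $U=\{0,\ep,\rho,\rho'\}$. For the two $\kappa\in U$ with $\ep\cdot\kappa=0$,
the values of $\Phi(\ep,\kappa)$ are $2a_\ep\pm2a_U$. By (a) we get
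$R_{U,\ep}=4a_\ep^2+4a_U^2$. Multiplying the four $\Phi(0,\kappa)$ in pairs gives
$$
H_\ep\,=\,(a_0+a_\ep)^2-(a_\rho+a_{\rho'})^2+(a_0-a_\ep)^2-(a_\rho-a_{\rho'})^2~.
$$
So $H_\ep-R_{U,\ep}=2(a_0^2-a_\ep^2-a_\rho^2-a_{\rho'}^2)-4a_U^2$, which is
symmetric in $\ep,\rho,\rho'$.
\qed

\medskip
Next we restrict $R_{U,\ep}$ to $\PP^5$. For $1\le k\le5$ we write
$\widehat Q_k:=Q_1\cdots Q_5/Q_k$.

\subsection{Lemma}\label{restrict}
Suppose that $U$ is not one of the $L_k$. Then the polynomial
$$
R_{U,\ep}\,-\,Q_kG\,-\,\widehat Q_k\;\in\;\CC[x_0,\ldots,x_5],\qquad
\mbox{where }\ep\in L_k,
$$
is the same for the three non-zero $\ep\in U$.

\ts
Let $U=\{0,\ep_1,\ep_2,\ep_3\}$. We have $V=U\oplus\omega U$. The statement is
symmetric in $x_1,\ldots,x_5$, so we may renumber the five lines in such a way
that $X_{\rho+\omega\rho'}$ is given by the table
$$
\begin{array}{c|cccc}
\rho'\,\backslash\,\rho&0&\ep_1&\ep_2&\ep_3\\ \hline
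0&x_0&x_1&x_2&x_3\\
\ep_1&x_1&x_1&x_4&x_5\\
\ep_2&x_2&x_5&x_2&x_4\\
\ep_3&x_3&x_4&x_5&x_3
\end{array}
$$
This table is invariant under cyclic permutation of the indices $1,2,3$.
Write $f\equiv g$ if $f-g$ is symmetric in $x_1,x_2,x_3$. It then suffices to
show that $R_{U,\ep_1}\equiv Q_1G+Q_2Q_3Q_4Q_5$.

The four rows contribute
$$
\alpha=x_0x_1+x_2x_3,\quad\beta=x_1^2+x_4x_5,\quad
\gamma=x_2(x_4+x_5),\quad\delta=x_3(x_4+x_5)
$$
to $\frac12Q[{}^{\ep_1}_{\,0}]$. For $t\in U^\perp$, the forms
$\frac12Q[{}^{\ep_1}_{\,t}]$ are the four sums $\alpha\pm\beta\pm\gamma\pm\delta$
with an even number of minus signs. Their product is
$$
\Pi\,=\,(\alpha^2-\beta^2)^2+(\gamma^2-\delta^2)^2
-2(\alpha^2+\beta^2)(\gamma^2+\delta^2)+8\alpha\beta\gamma\delta~.
$$
For the other four $t\in\ep_1^\perp$, the contributions of the last two columns
change sign. This amounts to the substitution $(x_3,x_4)\mapsto(-x_3,-x_4)$.
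So $R_{U,\ep_1}$ is $16$ times the part of $\Pi$ which is even under this
substitution.

Put $s=x_1^2$, $w=x_2^2+x_3^2$ and $v=x_2^2x_3^2$. Then $c_1=s+w$, $c_2=sw+v$
and $sv$ are symmetric in $x_1,x_2,x_3$. We have $s^2=v+c_1s-c_2$ and
$$
w\equiv-s,\quad sw\equiv-v,\quad w^2\equiv v-c_1s,\quad vw\equiv c_1v,\quad
s^2w\equiv c_2s~.
$$
We abbreviate four more symmetric quantities,
$$
m=x_0x_1x_2x_3,\qquad u=x_4x_5,\qquad z=(x_4+x_5)^2,\qquad d=D-4u~,
$$
and note that $x_0^2=c_1+z+d+2u$. From $\alpha^2=x_0^2s+2m+v$ and $\beta=s+u$ we
get $\alpha^2-\beta^2=(z+d)s+c_2+2m-u^2$. The four terms of $\Pi$ are now
\begin{align*}
(\alpha^2-\beta^2)^2&\equiv(z+d)^2(v+c_1s)+2(z+d)(c_2+2m-u^2)s~,\\
(\gamma^2-\delta^2)^2&=z^2(w^2-4v)\,\equiv\,-z^2(3v+c_1s)~,\\
(\alpha^2+\beta^2)(\gamma^2+\delta^2)&=(\alpha^2+\beta^2)zw\\
&\equiv-z(z+d+4u)v+z(c_2-2m-u^2)s~,\\
\alpha\beta\gamma\delta&=z(m+v)(s+u)\,\equiv\,z(uv+ms)~.
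\end{align*}
With $K:=(d+2z)c_1+2c_2-2u^2$, they add up to
$$
\Pi\,\equiv\,(d^2+4zD)\,v\,+\,\big(dK+4m(d+4z)\big)\,s~.
$$
As $z=x_4^2+x_5^2+2u$ and $S_2=c_2+c_1(x_4^2+x_5^2)+u^2$, we find
$$
d^2+4zD\,=\,Q_4Q_5,\qquad 4K\,=\,Q_0D+8S_2-Q_4Q_5~.
$$

All these expressions are polynomials in $m$, $u$ and the $x_j^2$. On such
polynomials our substitution is $(m,u)\mapsto(-m,-u)$, so it respects $\equiv$.
The even part of the coefficient of $s$ is $DK+16mu=\frac14(G-DQ_4Q_5)$. Hence
$$
R_{U,\ep_1}\,\equiv\,4s\,G\,+\,(16v-4Ds)\,Q_4Q_5~.
$$
This is what we wanted, since $Q_1\equiv4s$ and
$Q_2Q_3=D^2+4Dw+16v\equiv16v-4Ds$.
\qed

\subsection{Proposition}\label{key}
Every point $x\in\ccY\cap\PP^5$ satisfies
$$
F(x)=0,\qquad\mbox{or}\quad D(x)=0,\qquad\mbox{or}\quad x_1^2=\cdots=x_5^2~.
$$

\ts
The equations $y_t^2=Q[{}^0_t]$ and the relations of Lemma \ref{riemann} define
a closed subset of the $\PP^{31}$ with coordinates $X_\sigma,y_t$. The $X_\sigma$
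have no common zero on it. So its projection to $\PP^{15}$ is closed, and
therefore contains $\ccY$. Thus, having fixed coordinates for $x$, we can choose
numbers $y_t$ satisfying all these equations.

For $k=1,\ldots,5$, let $q_k$ be a square root of $Q_k(x)$. For
$0\neq t\in L_k^\perp$ write $y_t=\eta_tq_k$ with $\eta_t=\pm1$. After replacing
$q_k$ by $-q_k$ if necessary, the product of these three signs is $1$. Put
$$
P\,:=\,y_0\,q_1q_2q_3q_4q_5,\qquad\mbox{so that}\quad P^2=Q_0Q_1\cdots Q_5~.
$$
Let $0\neq\ep\in L_k$. The hyperplane $\ep^\perp$ consists of $L_k^\perp$ and of
one non-zero element $t_j(\ep)\in L_j^\perp$ for each $j\neq k$. Therefore
$$
H_\ep\,=\,\eta(\ep)\,(Q_kP+\widehat Q_k),\qquad
\eta(\ep):=\prod_{j\neq k}\eta_{t_j(\ep)}~.
$$
The pairing between $L_k$ and $L_j^\perp$ is perfect. So $t_j(\ep)$ runs over
the non-zero elements of $L_j^\perp$ when $\ep$ runs over those of $L_k$. The
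product of the three signs $\eta(\ep)$ is thus $1$, and we can pick a non-zero
$\ep_k\in L_k$ with $\eta(\ep_k)=1$.

Apply Lemmas \ref{riemann} and \ref{restrict} to the $\FF_2$-planes spanned by
two of the vectors $\ep_1,\ldots,\ep_5$. They show that
$$
H_{\ep_k}-Q_kG-\widehat Q_k\,=\,Q_k\,(P-G)
$$
does not depend on $k$. If the $x_k^2$ are not all equal, then neither are the
$Q_k$, and so $P=G$. Now \eqref{factor} gives $DF=0$.
\qed

\subsection{Remark}
For $\tau\in\ccH_4^M$ the three thetanulls $y_t$ with $0\neq t\in L_k^\perp$
coincide, because ${}^t\!A$ permutes these $t$ cyclically. So one can take $q_k$
to be their common value, and $P=G$ is the identity announced in the
introduction.

\section{The action of the normalizer}\label{secaut}

\subsection{Proposition}\label{group}
The group $N_M$ preserves $\PP^5$, $\ccX$ and $\ccY\cap\PP^5$. Its image in
$Aut(\PP^5)$ is $W(E_6)$.

\ts
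The eigenspaces of the permutation $X_\sigma\mapsto X_{\sigma A}$ have
dimensions $6,5,5$, and $N_M$ permutes them. So $N_M$ preserves $\PP^5$. It
preserves $\ccX$ and $\ccY$ since $\Theta$ is equivariant. We now use (c) to lift
generators of $W(E_6)$ to $N_M$.

\emph{Permutations.} The matrix $A$ makes $\ZZ^4$ a free $\ZZ[\omega]$-module of
rank two. Each linear or antilinear automorphism $g$ of this module gives an
element $\tau\mapsto g\tau\,{}^tg$ of $N_M$, which fixes $x_0$ and permutes
$x_1,\ldots,x_5$. The elementary matrices generate $SL(2,\FF_4)$ modulo $2$, and
this group acts on the five lines as the alternating group. Complex conjugation
acts as a transposition. So we get all permutations.

\emph{Sign changes.} Let $B$ be the symmetric matrix with
$n B\,{}^tn=2(n_1^2-n_1n_3+n_3^2)$. Then $AB\,{}^t\!A=B$, so
$\tau\mapsto\tau+B$ commutes with $M$. It fixes $x_0,x_1$ and changes the signs
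of $x_2,\ldots,x_5$. Together with the permutations it generates $W(D_5)$.

\emph{The reflection $r$.} For $J={\rm diag}(1,1,-1,-1)$ we have
$J\,{}^t\!AJ=A$, so $\tau\mapsto-J\tau^{-1}J$ conjugates $M$ to $M^{-1}$.
By \eqref{char}, it replaces $x_0$ by $x_0+3(x_1+\cdots+x_5)$. It replaces the
other coordinates by the five forms $x_0+4x_k-(x_1+\cdots+x_5)$, in some order.
Up to a permutation, this map is $4r$. (The last two elements are $M_d$ and
$M_f$ in \cite{vGK}.)

It remains to see that the image has at most $51840$ elements. An element of
$N_M$ congruent to $I$ modulo $2$ commutes with $M$, as $M\not\equiv M^{-1}$
modulo $2$. By (c) it acts as
$X_\sigma\mapsto(-1)^{\sigma\cdot t}X_{\sigma+\ep}$, and commuting with $M$ forces
$\ep A=\ep$ and $t\,{}^t\!A=t$. So $\ep=t=0$, and $N_M$ acts through its image in
$Sp(8,\FF_2)$. Now $M$ makes $\FF_2^8$ a vector space over $\FF_4$, on which the
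symplectic form is the trace of a unique non-degenerate Hermitian form. The
centralizer of $M$ in $Sp(8,\FF_2)$ is thus $U(4,\FF_4)$, which has order $77760$
(see \cite{Atlas}). Since $M$ acts trivially on $\PP^5$, the image of $N_M$ has
order at most $2\cdot77760/3=51840$.
\qed

\section{Proof of the theorem}

\subsection{The equation of $\ccX$}
The variety $\ccX$ is irreducible because $\ccH_4^M$ is a connected manifold,
and $\dim\ccX\geq4$ by (b). So $\ccX$ is not contained in the curve
$x_1^2=\cdots=x_5^2$. Nor is it contained in $Z(D)$, since it contains the point
$$
(1:0:\ldots:0)\,=\,\lim_{\lambda\to+\infty}\Theta(\lambda\tau)
\qquad(\tau\in\ccH_4^M)~.
$$
Proposition \ref{key} now shows that $\ccX=Z(f)$ for an irreducible factor $f$
of $F$.

By Proposition \ref{group}, each reflection in $W(E_6)$ sends $f$ to $\pm f$.
If a minus sign occurred, $f$ would vanish on the reflection hyperplane and
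$\ccX$ would be this hyperplane. That is impossible, as $W(E_6)$ acts
irreducibly. So $f$ is $W(E_6)$-invariant. In particular, $f$ and $F/f$ lie in the
ring of $W(D_5)$-invariants, which is the polynomial ring
$$
\CC[x_0,S_1,S_2,S_3,S_4,e],\qquad e:=x_1\cdots x_5~.
$$
Here $S_5=e^2$ and $p=x_0e$. By \eqref{Fshort}, $F$ has degree one in $S_4$, with
irreducible leading coefficient $4Q_0=4(x_0^2+3S_1)$. Moreover $Q_0$ does not
divide $F$, because the coefficient of $e^2$ in $F$ is $-48$. Thus $F$ is
irreducible in this ring, and $F/f$ is a constant.

Hence $F$ is irreducible and $W(E_6)$-invariant, and $\ccX=Z(F)$. As $F$ has
degree five in $x_0$, the point $(1:0:\ldots:0)$ has multiplicity five on $\ccX$,
so $\ccX$ is singular. With Proposition \ref{group}, this proves parts (1) and
(2) of Theorem \ref{main}.

\subsection{The linear section of $\ccY$}
For part (3), suppose that $x\in\CC^6$ represents a point of $\ccY\cap\PP^5$ with
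$F(x)\neq0$. The same then holds for every vector in the $W(E_6)$-orbit of $x$.
By Proposition \ref{key}, each of these vectors satisfies
\begin{equation}\label{alt}
D=0\qquad\mbox{or}\qquad x_1^2=\cdots=x_5^2~.
\end{equation}

Assume first that $D$ vanishes on the whole orbit. Since $4x_0^2=Q_0+3D$ and
$Q_0$ is invariant, $x_0^2$ is constant on the orbit. Applying an even sign
change $(\eta_1,\ldots,\eta_5)$ and then $r$, we see that
$(x_0+3\sum\eta_kx_k)^2$ does not depend on the signs. The $\eta_k$ and the
$\eta_j\eta_k$ are fifteen distinct non-trivial characters of the group of even
sign changes. So $x_jx_k=0$ for $0\le j<k\le5$. Then $x$ has exactly one non-zero
coordinate, which contradicts $D(x)=0$.

So we may assume that $x_1^2=\cdots=x_5^2$. This common value is not zero, as
$F(1,0,\ldots,0)=0$. After an even sign change and a rescaling we have
$x=(1-4\lambda,1,1,1,1,1)$. Here $\lambda\neq0$, because $F$ vanishes at
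$(1,\ldots,1)=r(4,0,\ldots,0)$. Changing the last two or the last four signs and
applying $r$, we get
\begin{align*}
x'&=(1-\lambda,\,1-\lambda,\,1-\lambda,\,1-\lambda,\,-1-\lambda,\,-1-\lambda),
&D(x')&=-4(1+\lambda^2),\\
x''&=(-2-\lambda,\,2-\lambda,\,-\lambda,\,-\lambda,\,-\lambda,\,-\lambda),
&D(x'')&=4\lambda(2-\lambda).
\end{align*}
Condition \eqref{alt} gives $\lambda=\pm i$ for $x'$, but it gives
$\lambda\in\{1,2\}$ for $x''$. This contradiction shows that
$\ccY\cap\PP^5\subset Z(F)=\ccX$. The other inclusion is clear, so Theorem
\ref{main} is proved.
\qed

\end{document}
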